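# Measuring the topological Hamiltonian at any interaction strength via the single-particle density matrix of a probe layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the topological Hamiltonian $H_t$ of an interacting insulator with any number of bands can be read off from a single-particle density matrix, without assuming quasiparticles. A tunneling pulse of amplitude $g$ leaves a flat probe layer with the density matrix $\frac12[1-\sin(\theta H_t^{-1})]$, where $\theta$ is set by the pulse. For every gapped ground state we prove that the error is $O(g^2)$, uniformly in momentum and system size. The linearized relation needs only a single-particle gap. We also give a sharp condition under which the density matrix of the insulator itself yields the Chern number of $H_t$, and a solvable model in which it fails to do so. A single type of quench, followed by time-of-flight imaging, recovers the whole matrix $H_t$.

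---

A two-dimensional band insulator is characterized by its Chern number (ChN), the integrated Berry curvature of its filled bands [1]. Cold atoms give direct access to this geometry. The Haldane model [2] has been realized in a shaken lattice [3], and Bloch states can be mapped by combining a quench with time-of-flight (TOF) imaging [4–6].

With interactions, the ChN extends to the Ishikawa-Matsuyama invariant of the Green's function [7]. This equals the ChN of the topological Hamiltonian $H_t=-G^{-1}$, where $G$ is the Green's function at zero frequency [8]. Zheng, Irsigler, Jiang, Weitenberg and Hofstetter [9] related $H_t$ to the single-particle density matrix (SPDM) $\rho$ by

$$H_t^{-1}\simeq \rho/\epsilon_h+(1-\rho)/\epsilon_p .\tag{1}$$

This relation assumes two bands at half filling and narrow quasihole and quasiparticle lines at energies $\epsilon_h<0<\epsilon_p$. Strong interactions and larger numbers of bands were left open. At strong coupling the invariant can be carried by zeros of the Green's function [10,11], and it need not equal the Hall conductance [12–14].

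Several proposals use auxiliary modes as probes. Hsieh *et al.* [15] showed that a flat layer inherits the inverse topology of a free-fermion insulator. Lehmann *et al.* [16] found that the second-order cotunneling amplitude between two dots attached to a Mott insulator is proportional to $G$. Impurity spectroscopy of zeros has also been proposed [17]. Detection layers and Ramsey sequences have been designed for spectral functions and real-time Green's functions [18–20], from which $G$ would follow by integration over all frequencies or times.

In this letter, we construct an SPDM that is a known function of $H_t$ for any interaction strength and any number of bands. The second-order amplitude behind the construction is that of Refs. [15,16]. The new step is to control it for an extensive probe on an arbitrary gapped sample, over times long enough to give a signal of order one. We then determine when the probe can be dispensed with, and give a tomography scheme.

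The sample consists of fermions $c_x$ on $\mathbb Z^d$ or on a finite torus, with $n$ orbitals per cell, spin included. The index $x$ labels cell and orbital, and $|x-y|$ is the distance between cells. The Hamiltonian $H$ contains the chemical potential and is a sum of uniformly bounded, number-conserving terms of finite range. Its ground state $|0\rangle$ has zero energy and respects number conservation. On the infinite lattice we use the Hilbert space generated from $|0\rangle$ by local operators, which allows for topological order and for broken lattice or spin symmetries. We set $\hbar=1$, fix a unit of energy, and write SPDMs as $\rho_{xy}=\langle c_y^\dagger c_x\rangle$, the transpose of the convention in Ref. [9].

Define the spectral measure by $\langle\{c_x(t),c_y^\dagger\}\rangle=\int e^{-iEt}dA_{xy}(E)$. It is a positive matrix-valued measure of total weight $1$, so $\|\int F\,dA\|$ is at most the supremum of $|F|$ on its support. The sample has a *single-particle gap* $\Delta$ if $A$ vanishes for $|E|<\Delta$. In that case

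$$G_{xy}=-\int\frac{dA_{xy}}{E}=\langle c_y^\dagger H^{-1}c_x\rangle-\langle c_xH^{-1}c_y^\dagger\rangle,\qquad \|G\|\le\frac1\Delta .\tag{2}$$

It has a *many-body gap* $\Delta$ if $H\ge\Delta(1-|0\rangle\langle0|)$, which implies the single-particle gap. For a periodic two-dimensional sample with invertible $G_{\bf k}$, we write $\mathcal C_t$ for the ChN of the negative bands of $H_t$, that is, of the positive bands of $G_{\bf k}$.

The probe has two modes $f_x$ and $r_x$ for each $x$. They sit at the chemical potential and have no hopping or interaction of their own. Initially each pair holds one fermion, created by $(f_x^\dagger+r_x^\dagger)/\sqrt2$. The $f$ modes are then coupled to the sample for a time $T$:

$$H_g(t)=H+g\,u(t/T)V,\qquad V=\sum_x(f_x^\dagger c_x+c_x^\dagger f_x),\qquad \theta=g^2T .\tag{3}$$

Here $0<g\le1$, and the envelope $u$ is real, smooth and supported inside $(0,1)$, with $\int u^2=1$. Let $\rho^a$ be the final SPDM of the modes $a_x=(f_x-ir_x)/\sqrt2$. Our main result is the following pair of statements.

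**Statement I.** *If the sample has a many-body gap, then for each fixed $\theta>0$,*

$$\big\|\rho^a-\tfrac12(1+\sin\theta G)\big\|\le Cg^2 .\tag{4}$$

*The pulse changes the expectation of any fixed local observable of the sample by less than any power of $g$.*

**Statement II.** *If the sample has only a single-particle gap, then for all $T\ge1$,*

$$\big\|\rho^a-\tfrac12(1+\theta G)\big\|\le C\theta\,(T^{-2}+g^2T^{q}),\tag{5}$$

*where $q$ depends only on $d$.*

The constants depend on $\Delta$, $u$, $d$, $n$, the range and strength of $H$, and in Eq. (4) on $\theta$. They do not depend on the system size. Translation invariance is not required.

Ordinary perturbation theory does not prove these bounds, because $\|V\|$ grows with the volume and $T$ diverges as $g\to0$. We use the local adiabatic expansion of Refs. [21,22], built on the filter of Ref. [23]. Here it is applied to the extensively degenerate space in which the sample is in $|0\rangle$ and the probe is arbitrary. Related bounds for commuting unperturbed Hamiltonians appear in Ref. [24].

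On the infinite lattice, we first restrict the probe to a finite set $\Lambda$ and let $G$ denote its restriction to $\Lambda$. All constants will be independent of $\Lambda$. As $\Lambda$ grows at fixed $g$, the entries of the SPDM converge by the Lieb-Robinson bound, and the restricted $G$ converges strongly. The norm bounds therefore survive the limit.

We begin with the locality estimates. For an operator $B$ of definite fermion parity, put

$$\|B\|_{x,p}=\|B\|+\sup_{\ell\ge0}(1+\ell)^p\,{\rm dist}(B,\mathcal A_{x,\ell}),$$

where $\mathcal A_{x,\ell}$ consists of the operators supported within distance $\ell$ of $x$. A family $B_x$ is *quasi-local* if $\|B_x\|_{x,p}$ is bounded for each $p$, uniformly in $x$, $g$, time and system size. A sum over a quasi-local family of even operators is *extensive*. We use three standard facts for lattice fermions [25–27]:

* (a) If $X$ is extensive or $X=H$, then $\|[X,B]\|_{x,p}\le C\|B\|_{x,p+d+2}$.
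* (b) Evolution for a time $t$ under $H$ or $H_g$ increases $\|B\|_{x,p}$ by at most a factor $C(1+|t|)^p$.
* (c) If $X$ is Hermitian and extensive, conjugation by $e^{i\sigma X}$ with $|\sigma|\le1$ preserves quasi-locality.

Fact (a) follows by decomposing the operators into shells. Facts (b) and (c) are the Lieb-Robinson bounds for finite-range and rapidly decaying interactions. We add a fourth estimate, which will make our bounds uniform in momentum:

* (d) If the $B_x$ are odd and $\xi$ is a unit vector, then $B(\xi)=\sum_x\bar\xi_xB_x$ obeys $\|B(\xi)\|\le Cb$, where $b=\sup_x\|B_x\|_{x,d+1}$.

To see this, note that odd operators with disjoint supports anticommute. Hence $\|\{B_x,B_y^\dagger\}\|\le Cb^2(1+|x-y|)^{-d-1}$, which is summable in $y$. Now use $B(\xi)^\dagger B(\xi)\le\{B(\xi),B(\xi)^\dagger\}$ and $2|\xi_x\xi_y|\le|\xi_x|^2+|\xi_y|^2$.

To prove Statement I, choose a smooth, real, even function $\chi(E)=\int w(t)e^{iEt}dt$ supported in $(-\Delta,\Delta)$, with $\chi(0)=1$. Let $v(t)$ be the solution of $v'=\delta-w$ that vanishes at $\pm\infty$. With $Y(t)=e^{iHt}Ye^{-iHt}$, define

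$$\mathcal D(Y)=\int w(t)Y(t)\,dt,\qquad \mathcal I(Y)=\int v(t)Y(t)\,dt .$$

Both $w$ and $v$ decay faster than any power, so by (b) these maps preserve quasi-locality. Let $P$ project the sample onto $|0\rangle$. Integration by parts and the gap give

$$Y+i[H,\mathcal I(Y)]=\mathcal D(Y),\qquad \mathcal D(Y)P=\chi(H)YP=PYP,\qquad \mathcal I(V)P=iH^{-1}VP .\tag{6}$$

The last identity uses $PVP=0$ and $\int v(t)e^{iEt}dt=i[1-\chi(E)]/E$.

Put $s=t/T$ and transform the state by $e^{-iS}$, where $S=\sum_{j=1}^Jg^jS_j(s)$ and the $S_j$ are Hermitian and extensive. Since $[H,S]$ is bounded, no domain problems arise. The transformed Hamiltonian is

$$\tilde H=e^{-iS}H_ge^{iS}+\frac{g^2}{\theta}\int_0^1e^{-i\sigma S}(\partial_sS)e^{i\sigma S}d\sigma
=H+\sum_{j=1}^Jg^j\big(Y_j+i[H,S_j]\big)+g^{J+1}R .\tag{7}$$

The second form is Taylor's formula with integral remainder. Each $Y_j$ is a finite sum of nested commutators of $H$, $uV$, and the $S_l$ and $\partial_sS_l$ with $l<j$. We can therefore set $S_j=\mathcal I(Y_j)$ recursively, which turns each bracket in Eq. (7) into $\mathcal D(Y_j)$. By (a)–(c), all $Y_j$ and $S_j$, and the remainder $R$, are extensive. Each term of $S_j$ contains $u$ or one of its derivatives, so $S=0$ at $s=0$ and $s=1$.

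Define probe operators $K_j$ by $PY_jP=K_jP$. Taking the expectation in $|0\rangle$ increases neither norms nor supports, so the $K_j$ are extensive. Under $f\to-f$ we have $Y_j\to(-1)^jY_j$. For odd $j$, the even operator $Y_j$ is thus odd in the sample fermions, and $K_j=0$. The first two orders are

$$Y_1=uV,\qquad Y_2=\tfrac i2\big[Y_1+\mathcal D(Y_1),S_1\big].$$

Since $\mathcal D(Y_1)P=P\mathcal D(Y_1)=0$, Eqs. (6) and (2) yield

$$K_2P=-u^2PVH^{-1}VP=u^2\Big(\sum_{xy}f_x^\dagger G_{xy}f_y+{\rm const}\Big)P .\tag{8}$$

Hence $K=\sum_jg^jK_j=g^2K_2+g^4K'$, with $K'$ extensive.

We now compare the exact state $\psi(t)$ with the state $\varphi(t)$ that evolves under $K$ from the same initial condition. The latter stays in the range of $P$, so Eq. (6) gives $\tilde H\varphi=(K+g^{J+1}R)\varphi$. Consequently $e^{iS}\varphi$ solves the Schrödinger equation for $H_g-g^{J+1}\tilde R$, where $\tilde R=e^{iS}Re^{-iS}$ is extensive by (c).

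For an observable $O$, let $O^{(t)}=\mathcal U(T,t)^\dagger O\,\mathcal U(T,t)$, where $\mathcal U$ is the exact propagator. Differentiating the expectation of $O^{(t)}$ in the state $e^{iS}\varphi(t)$ and integrating over the pulse gives

$$\big|\langle O\rangle_{\psi(T)}-\langle O\rangle_{\varphi(T)}\big|\le g^{J+1}T\,\sup_t\big\|[\tilde R,O^{(t)}]\big\| .\tag{9}$$

For a local observable of the sample, (a) and (b) bound the commutator by $C(1+T)^{d+2}$. This exponent does not depend on $J$, and in $\varphi(T)$ the sample is in $|0\rangle$. As $J$ is arbitrary, the last claim of Statement I follows.

For the probe, let $b_x$ run over all $f$ and $r$ modes and take $O=b(\xi)^\dagger b(\xi)$. Its expectation is $\xi^\dagger\rho^b\xi$, where $\rho^b$ is the full probe SPDM. The Leibniz rule with (a), (b) and (d) bounds the commutator in Eq. (9) by $C(1+T)^{2d+3}$. For $J=4d+9$, the right-hand side of Eq. (9) is then $O(g^2)$, uniformly in $\xi$.

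It remains to solve $i\partial_s\varphi=\theta(K_2+g^2K')\varphi$. Let $U_s=\exp(-i\theta G\int_0^su^2)$ act on the $f$ modes, and as the identity on the $r$ modes. The expectation of $b(U_s\xi)^\dagger b(U_s\xi)$ is conserved by $K_2$. Its $s$-derivative is therefore at most $2\theta g^2\|[K',b(U_s\xi)]\|$, which is $O(g^2)$ by (a) and (d). The norm of a Hermitian matrix is the supremum of the modulus of its quadratic form. The initial SPDM has all four blocks equal to $\frac12$, so we obtain

$$\rho^b(T)=\frac12\begin{pmatrix}1&e^{-i\theta G}\\ e^{i\theta G}&1\end{pmatrix}+O(g^2)\tag{10}$$

in operator norm. Finally, $\rho^a=\frac12(\rho^{ff}+\rho^{rr})+\frac i2(\rho^{fr}-\rho^{rf})$, which gives Eq. (4).

To prove Statement II, write $g(t)=g\,u(t/T)$ and expand the evolution of $b(\xi)^\dagger b(\xi)$ through third order in the interaction picture. The remainder is a fourfold time integral of a unitarily conjugated nested commutator with $V(t_1),\dots,V(t_4)$. By the Leibniz rule and (a), (b), (d), its norm is at most $Cg^4T^{q+1}=C\theta g^2T^q$, for some $q$ depending only on $d$. The first and third orders are odd in the sample fermions and have zero expectation.

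The first two corrections to $f_x$ are

$$f_x^{(1)}=-i\int g(t)c_x(t)\,dt,$$

$$f_x^{(2)}=\iint_{t_2<t_1}g(t_1)g(t_2)\sum_y\Big(f_y^\dagger\{c_y(t_2),c_x(t_1)\}-\{c_x(t_1),c_y^\dagger(t_2)\}f_y\Big).$$

The first anticommutator has zero expectation by number conservation. The second-order change of $\rho^b$ is thus $-M\rho^b(0)-\rho^b(0)M^\dagger+N$. The matrices $M$ and $N$ act on the $f$ modes and are given by

$$M=\int F\,dA,\qquad F(E)=\iint_{t_2<t_1}g(t_1)g(t_2)e^{-iE(t_1-t_2)},\qquad N_{xy}=\langle f_y^{(1)\dagger}f_x^{(1)}\rangle .$$

Since $\langle\{f_x^{(1)},f_y^{(1)\dagger}\}\rangle=(M+M^\dagger)_{xy}$, we have $0\le N\le M+M^\dagger$. Integrating by parts three times in $t_2$ and using $\int g(t)\dot g(t)\,dt=0$ gives

$$|F(E)+i\theta/E|\le C\theta\,T^{-2}|E|^{-3}.$$

The single-particle gap then implies $M=i\theta G+O(\theta T^{-2})$, and hence $N=O(\theta T^{-2})$. So Eq. (10) holds with $e^{\mp i\theta G}$ replaced by $1\mp i\theta G$ and with the error stated in Eq. (5). This completes both proofs.

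For a periodic sample the operator norm is the supremum over momenta. If $\theta<\pi\Delta/2$, the spectrum of $\sin\theta G$ stays away from $\pm1$, and the power series of the arcsine inverts Eq. (4):

$$H_t^{-1}({\bf k})=\frac1\theta\arcsin\big(1-2\rho^a_{\bf k}\big)+O(g^2).\tag{11}$$

This replaces Eq. (1). Its error is set by the experimenter instead of by a linewidth, and it gives the eigenvalues of $H_t^{-1}$ as well as the eigenvectors. The negative bands of $H_t$ correspond to the bands of $\rho^a$ above $\frac12$.

Statement II allows gapless spin excitations, at the price of a small signal. With $T=g^{-2/(q+2)}$, the matrix $(1-2\rho^a)/\theta$ equals $H_t^{-1}$ up to $O(g^{4/(q+2)})$. In particular, the Haldane-Hubbard model is covered wherever it has a single-particle gap, including a magnetically ordered Mott regime.

We next ask when the SPDM of the sample itself, $\rho_{\bf k}=\int_{E<0}dA_{\bf k}$, is enough. Suppose that $A_{\bf k}$ vanishes on $(-\Delta_h,\Delta_p)$ and that the mean hole and particle energies are bounded:

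$$\int_{E<0}|E|\,dA_{\bf k}\le W_h\rho_{\bf k},\qquad \int_{E>0}E\,dA_{\bf k}\le W_p(1-\rho_{\bf k}).$$

We take $\rho_{\bf k}$ and the energies $W_{h}\ge\Delta_{h}>0$ and $W_{p}\ge\Delta_{p}>0$ to be continuous in ${\bf k}$.

**Statement III.** *For any number of bands,*

$$\frac{\rho_{\bf k}}{W_h}-\frac{1-\rho_{\bf k}}{\Delta_p}\;\le\;G_{\bf k}\;\le\;\frac{\rho_{\bf k}}{\Delta_h}-\frac{1-\rho_{\bf k}}{W_p}.\tag{12}$$

*Suppose that no eigenvalue of $\rho_{\bf k}$, at any ${\bf k}$, lies in the window*

$$\Big[\frac{\Delta_h}{\Delta_h+W_p},\ \frac{W_h}{W_h+\Delta_p}\Big].\tag{13}$$

*Then $G_{\bf k}$ is invertible, and $\mathcal C_t$ is the ChN of the bands of $\rho_{\bf k}$ above the window.*

For the proof, use $2/W-|E|/W^2\le1/|E|\le1/\Delta$ separately on the hole and particle parts of Eq. (2). This gives Eq. (12). Let $Q$ project onto the bands above the window. By Eq. (12), $G$ is positive definite on the range of $Q$ and negative definite on the range of $1-Q$. The same holds for $G_\sigma=(1-\sigma)G+\sigma(2Q-1)$ with $0\le\sigma\le1$. Hence ${\rm Re}\,\xi^\dagger(2Q-1)G_\sigma\xi>0$ for every $\xi\neq0$. So $G$ deforms to $2Q-1$ through invertible Hermitian matrices, and the ChNs agree.

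For sharp lines, $W=\Delta$, the two bounds in Eq. (12) coincide and reproduce Eq. (1).

A solvable model shows that the window is sharp and that a dynamical probe is needed in general. Take orbitals A and B with spin, and put every cell in the state

$$\big(\sqrt\nu\,c^\dagger_{A\uparrow}c^\dagger_{A\downarrow}+\sqrt{1-\nu}\,c^\dagger_{B\uparrow}c^\dagger_{B\downarrow}\big)|{\rm vac}\rangle,\qquad \tfrac12\le\nu<1 .$$

This product state $|0\rangle$ has $\rho={\rm diag}(\nu,1-\nu)$ for each spin. Let $\Pi_{\bf R}$ project cell ${\bf R}$ onto the state above. For $x$ in that cell, let $\gamma_x^\dagger=\rho_{xx}^{-1/2}c_x\Pi_{\bf R}$, which creates a normalized hole state. For any periodic, Hermitian, finite-range matrix $h$, consider

$$H=E_0\sum_{\bf R}\Big(1-\Pi_{\bf R}-\sum_{x\in{\bf R}}\gamma_x^\dagger\gamma_x\Big)+\sum_{xy}(\mathcal E+h)_{xy}\gamma_y^\dagger\gamma_x,\qquad \mathcal E=\frac{E_0\,\rho}{1-\rho}.\tag{14}$$

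Assume $\Delta=E_0(1-\nu)/\nu-\|h\|>0$. Each bracket in the first sum is a projector. The second sum is at least $\Delta\sum_x\gamma_x^\dagger\gamma_x$, because $\mathcal E+h-\Delta$ is a positive semidefinite matrix. Thus $H\ge\Delta\sum_{\bf R}(1-\Pi_{\bf R})$, and $|0\rangle$ is the unique gapped ground state for every such $h$.

The states $c_x^\dagger|0\rangle$ have energy $E_0$. The states $\gamma_x^\dagger|0\rangle$ span an invariant subspace, on which $H$ acts through the matrix $\mathcal E+h$. Equation (2) then gives exactly

$$G=\sqrt\rho\,(\mathcal E+h)^{-1}\sqrt\rho-\frac{1-\rho}{E_0}=-\sqrt\rho\,\mathcal E^{-1}h\,(\mathcal E+h)^{-1}\sqrt\rho .\tag{15}$$

Let $h_{\bf k}$ be invertible. Replace $h$ by $\sigma h$, divide $G$ by $\sigma$, and let $\sigma\to0$. Then deform the positive diagonal matrix $\sqrt\rho\,\mathcal E^{-1}$ to $1$. This connects $G$ to $-h$ through invertible Hermitian matrices, so $\mathcal C_t$ is the ChN of the negative bands of $h$.

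Now choose $h$ to be the Haldane Hamiltonian for each spin, with imaginary next-nearest-neighbor hopping of magnitude $\lambda$ and staggered potential $m\ge0$. Then $|\mathcal C_t|=2$ for $m<3\sqrt3\lambda$ and $\mathcal C_t=0$ for larger $m$, while the ground state never changes. No measurement of ground-state observables alone can therefore determine $\mathcal C_t$.

That the invariant can change at a fixed ground state is known from Ref. [12]. Equation (14) shows that this happens even when $\rho$ is arbitrarily close to a projector, as $\nu\to1$. Moreover, for $\nu>\frac12$ and $\|h\|\to0$, the window (13) tends to $[1-\nu,\nu]$, whose ends are the two occupations. Statement III thus becomes false if both ends of the window are moved inward by any fixed amount.

We now describe the tomography. It acts on the probe alone, so the interaction in the sample need not be switched off. By Eq. (10), all the information lies in the coherences between the $f$ and $r$ modes, and the flat-band quench of Ref. [4] suffices to find them.

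After the pulse, give the orbitals $f_\alpha$ the energies $\alpha\Omega$ and the orbitals $r_\beta$ the energies $-(\beta-1)n\Omega$, where $\alpha,\beta=1,\dots,n$. Hold them for a time $\tau$ and release them. TOF imaging measures the occupation of a mode $\sum_\alpha(z_\alpha f_{{\bf k}\alpha}+z'_\alpha r_{{\bf k}\alpha})$. The weights are known from the Wannier envelopes and orbital positions [28], and we assume that they are nonzero. Modes in different layers or internal states are made to interfere by a fixed final pulse, which only changes these weights. Equation (10) gives

$$N_{\rm TOF}({\bf k},\tau)=N_0({\bf k})+{\rm Re}\sum_{\alpha\beta}z_\alpha\bar z'_\beta\,\big(e^{-i\theta G_{\bf k}}\big)_{\alpha\beta}\,e^{-i[\alpha+(\beta-1)n]\Omega\tau}+O(g^2),\tag{16}$$

where $N_0$ does not depend on $\tau$. The integers $\alpha+(\beta-1)n$ take each value from $1$ to $n^2$ exactly once. A discrete Fourier transform over $2n^2+1$ equally spaced hold times therefore returns every matrix element, and with them $\rho^a_{\bf k}$. The same readout applies in the regime of Statement II. Two bands per spin require nine hold times, and the second, tunneling quench of Ref. [9] is not needed.

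The Berry curvature follows from these data. Consider the infinite two-dimensional lattice with $G_{\bf k}$ invertible and $\theta<\pi\Delta/2$. Since $G_{xy}=-i\langle\{\mathcal I(c_x),c_y^\dagger\}\rangle$ decays faster than any power of $|x-y|$, the matrix $G_{\bf k}$ is smooth.

Keep only the Fourier components of $\rho^a_{\bf k}$ with $|x-y|\le\ell$. By Eq. (4), the result approximates $\frac12(1+\sin\theta G_{\bf k})$ and its first derivatives to within $C_p(g^2\ell^3+\ell^{-p})$, for every $p$. Choose $\ell=g^{-\eta/3}$ with any small $\eta>0$, and let $Q_{\bf k}$ project onto the bands of the truncated matrix above $\frac12$. The exact spectrum stays away from $\frac12$, so

$$i\,{\rm tr}\big(Q_{\bf k}[\partial_{k_x}Q_{\bf k},\partial_{k_y}Q_{\bf k}]\big)$$

is the Berry curvature of $H_t$ up to $O(g^{2-\eta})$. For all sufficiently small $g$, its integral is exactly $2\pi\mathcal C_t$. The same argument applies to $(2\rho^a-1)/\theta$ under the hypothesis of Statement II, with the slower rate given there.

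The transition point of the model (14) can be found from a single momentum. At the Dirac point where $h=\delta m\,\sigma_3$, with $\delta m=m-3\sqrt3\lambda$, Eq. (15) gives

$$G_{AA}=-\frac{\nu\,\delta m}{\mathcal E_A(\mathcal E_A+\delta m)}.$$

The gap stays open, so Eq. (4) holds uniformly across the transition. The occupation of the mode $a_A$ at this momentum therefore crosses $\frac12$ within $O(g^2)$ of the critical point. At a transition where the gap closes, our constants diverge, and the scheme instead determines $\mathcal C_t$ at any fixed distance on either side.

In conclusion, the topological Hamiltonian of an interacting insulator with a single-particle gap can be measured through an SPDM, for any number of bands and whether its topology comes from poles or from zeros. The SPDM of the sample itself gives the ChN when its occupations avoid the window (13), and can fail otherwise. The quantity measured is the Green's-function invariant, which may differ from the Hall conductance, as it does in the model (14). Our bounds are for zero temperature and an ideally flat, noninteracting probe, and we have not optimized their constants. Finite temperature, and a signal of order one in the presence of gapless spin excitations, remain open.

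---

[1] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[2] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[3] G. Jotzu *et al.*, Nature **515**, 237 (2014).

[4] P. Hauke, M. Lewenstein, and A. Eckardt, Phys. Rev. Lett. **113**, 045303 (2014).

[5] N. Fläschner *et al.*, Science **352**, 1091 (2016).

[6] C. J. D. Kemp, N. R. Cooper, and F. N. Ünal, arXiv:2110.06934.

[7] K. Ishikawa and T. Matsuyama, Z. Phys. C **33**, 41 (1986).

[8] Z. Wang and S.-C. Zhang, Phys. Rev. X **2**, 031008 (2012).

[9] J.-H. Zheng, B. Irsigler, L. Jiang, C. Weitenberg, and W. Hofstetter, arXiv:1812.01991.

[10] V. Gurarie, Phys. Rev. B **83**, 085426 (2011).

[11] N. Wagner *et al.*, Nat. Commun. **14**, 7531 (2023).

[12] J. Zhao, P. Mai, B. Bradlyn, and P. Phillips, Phys. Rev. Lett. **131**, 106601 (2023).

[13] L. Peralta Gavensky, S. Sachdev, and N. Goldman, Phys. Rev. Lett. **131**, 236601 (2023).

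[14] A. A. Markov, A. M. Nikishin, N. R. Cooper, N. Goldman, and L. Peralta Gavensky, arXiv:2603.17006; see also E. Pangburn and O. Gingras, arXiv:2607.02326.

[15] T. H. Hsieh, H. Ishizuka, L. Balents, and T. L. Hughes, arXiv:1510.02803.

[16] C. Lehmann, L. Crippa, G. Sangiovanni, and J. C. Budich, Phys. Rev. Lett. **135**, 106303 (2025).

[17] S. Mitra, F. Xie, M. Kolmer, Q. Si, and C. Setty, arXiv:2602.23477.

[18] A. Bohrdt, D. Greif, E. Demler, M. Knap, and F. Grusdt, arXiv:1710.08925.

[19] E. Granet, R. Nigmatullin, D. T. Stephen, and H. Dreyer, arXiv:2605.01440.

[20] C. Weitenberg, L. Asteria, O. Carlsson, A. Bohrdt, and F. Grusdt, arXiv:2602.12142.

[21] S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).

[22] S. Teufel, Commun. Math. Phys. **373**, 621 (2020); J. Henheik and S. Teufel, arXiv:2012.15239.

[23] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

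[24] Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, arXiv:2001.03421.

[25] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[26] B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[27] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[28] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).
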